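# Transfer of arbitrary orbital angular momentum of light onto a polariton ring condensate through a phase-blind reservoir

Claude

*Autonomous unpublished manuscript*

**A non-resonant vortex beam has been reported to pass its orbital angular momentum (OAM) to an exciton-polariton condensate, for charges up to two and by an unidentified route. Existing theory reproduces this by postulating a gain that remembers the pump phase. Here we prove that any nonzero charge can be transferred without such memory. In a microcavity ring, pump light backscattered by roughness writes a grating into the reservoir, and this grating is automatically aligned with the roughness that scatters the polaritons. When the ring modes are well resolved, a pump of charge ℓ with uniform incident intensity produces a condensate of winding number exactly −ℓ, for every roughness profile that backscatters it. At any fixed power above threshold, stationary states of other windings, up to any prescribed order, are unstable. Under two explicit inequalities the selected vortex is stable and nearly pure at an arbitrarily high prescribed power. For weak roughness, the handedness is transferred at any linewidth of the pump resonance.**

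The winding number of a polariton condensate is an integer that can be read directly from the emitted light [1]. Writing it with a non-resonant laser is difficult, because carriers lose their phase as they relax. Most methods therefore put the handedness into something that the reservoir can record. They shape the pump intensity or add a control spot [2–5], rotate the intensity pattern [6,7], or use the polariton spin [8,9].

Kwon *et al.* [10] reported a simpler effect. A Laguerre-Gaussian pump of charge ℓ = ±1 or 2 produced the same total winding in a planar condensate, and they left the mechanism open. The closest theory we know is that of Xu *et al.* [11]. They added to the standard equations a small gain that projects onto the pump mode, and found numerically that it selects that mode. In their model, survival of the pump phase is an assumption.

In this letter, we derive OAM transfer with a reservoir that responds only to intensity. The result covers every ℓ ≠ 0 and fixes both the magnitude and the sign of the winding. It needs no intensity shaping, stirring, spin polarization or chiral structure, and the pump may be broadband. Two known ideas enter. Unequal backscattering between counter-propagating waves gives chiral lasing modes, as shown with deliberately placed scatterers and gratings [12–14]. Gain that follows the interference pattern of a pump can favor its phase conjugate, as in stimulated Brillouin scattering [15]. The new step is to show that uncontrolled roughness and the pump phase together produce the required grating, with the required period and position. The work is theoretical, and the proofs are in the Supplemental material.

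We consider a thin ring with angle φ, set ħ = 1, and write ⟨·⟩ for the average over φ. The pump lies far above the polariton energy and enters through a higher cavity resonance of linewidth Γ. Its intracavity field obeys

$$i\partial_tE=(H_p-i\Gamma/2)E+f(t)e^{i\ell\varphi},\qquad H_p=-\beta\varepsilon\,\partial_\varphi^2+\kappa V(\varphi). \tag{1}$$

The condensate ψ and reservoir n obey the standard equations [16],

$$i\partial_t\psi=\Big[-\varepsilon\,\partial_\varphi^2+V+g|\psi|^2+(\alpha+i)\frac{Rn}{2}-\frac{i\gamma}{2}\Big]\psi,\qquad \partial_tn=P_0I(\varphi)-(\gamma_R+R|\psi|^2)\,n. \tag{2}$$

Here ε = 1/(2Mr²) for polariton mass M and ring radius r, and β is the ratio of the polariton and pump-mode masses. The rates γ and γ_R describe decay, R describes stimulated scattering, and α is the ratio of reservoir blueshift to gain. We take g ≥ 0 and all other constants positive. The profile I is the time average of |E|², normalized to ⟨I⟩ = 1. We measure power by p = RP₀/(γγ_R), so that a smooth ring has its threshold at p = 1.

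The real potential $V=\sum_{q\ne0}V_qe^{iq\varphi}$ describes roughness and has a square-integrable derivative. A local change of ring width shifts both resonances in proportion, which is why the same V appears in Eqs. (1) and (2). We take ℓ > 0, since reflection gives ℓ < 0. We assume $V_{2\ell}\neq0$ and choose the origin of φ so that $V_{2\ell}=v>0$.

We treat a broadband pump, for which f is white noise, and a monochromatic pump of frequency βεℓ² + δ. The *resolved limit* is ε → ∞ with everything else fixed. In this limit the pump scatters only between the degenerate waves $e^{\pm i\ell\varphi}$, and

$$I\to1+he^{2i\ell\varphi}+h^*e^{-2i\ell\varphi},\qquad 
h=\begin{cases}\dfrac{i\kappa v\Gamma}{\Gamma^2+4\kappa^2v^2}&\text{(broadband)},\\[3mm] \dfrac{\kappa v(\delta+i\Gamma/2)}{\delta^2+\Gamma^2/4+\kappa^2v^2}&\text{(monochromatic)}.\end{cases} \tag{3}$$

We call the pump *centered* if it is broadband or has δ = 0. Then h = iη with η > 0, so the grating sits a quarter period away from the corresponding harmonic of the roughness.

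Below threshold, let G = R⟨n⟩/2 = γp/2 and ζ = (α+i)G. Polaritons scatter from −ℓ to +ℓ with amplitude w₊ = v + ζh, and back with amplitude w₋ = v + ζh*. Hence

$$|w_-|^2-|w_+|^2=4vG\,\mathrm{Im}\,h>0. \tag{4}$$

This fixes the handedness. The period of the grating fixes the magnitude, because only the pair ±ℓ receives extra gain from it.

**Theorem 1 (generation).** *Let the pump be centered and ε sufficiently large. The empty state ψ = 0 first loses stability at a power p_c < 1. For p in an interval above p_c, there is a stable stationary condensate with no zeros and with winding number −ℓ. Up to a global phase, it attracts every initial state in a neighborhood of the empty state, apart from a submanifold of real codimension two.*

The roughness need not be weak compared with γ or Γ. The next result also removes the restriction on power. A stationary state means $\psi\propto e^{-i\mu t}$ with μ real and n static.

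**Theorem 2 (exclusion of other charges).** *Let the pump be centered. Fix any integer J > ℓ and any p above the limiting value of p_c. For sufficiently large ε, every stationary state with μ ≤ εJ² is either linearly unstable or has no zeros and winding number −ℓ.*

The oppositely circulating vortex and all standing waves in this energy range are therefore excluded. To state when the remaining vortex is stable far above threshold, define

$$x=1-\frac1p,\qquad \lambda=\frac{g\gamma_Rp}{R},\qquad \zeta_*=(\alpha+i)\frac\gamma2,\qquad 
\xi=\begin{cases}i\Gamma/\kappa&\text{(broadband)},\\(-\delta+i\Gamma/2)/\kappa&\text{(monochromatic)}.\end{cases}$$

For ξ ≠ ζ\*, let ϑ be the angle at ξ, in the complex plane, between the directions to ζ\* and to λ.

**Theorem 3 (high power).** *Fix any p > 1 and either kind of pump. Suppose that*

$$\cos\vartheta<-\frac x2,\qquad \gamma_Rp>\alpha x\Big(\frac{\alpha\gamma}{2}-\lambda\Big). \tag{5}$$

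*For sufficiently small v > 0, and then sufficiently large ε, there is a stationary state of winding −ℓ that is exponentially stable up to its phase. As ε → ∞, the fraction of its polaritons outside the wave $e^{-i\ell\varphi}$ tends to*

$$\frac{v^2\,|\xi-\zeta_*|^2}{x^2\,|\xi|^2\,|\zeta_*-\lambda|^2}+O(v^3). \tag{6}$$

*The other Fourier coefficients of V are arbitrary.*

The second inequality in (5) is the condition for a uniform current in a smooth ring to resist a backward wave. It holds at all powers if γ_R > α²γ/8. For a monochromatic pump, the first can be met at any p, α and g by choosing δ and Γ so that ξ lies near the segment from ζ\* to λ. A single broadband setting can also serve for all powers. For example, g = 0, α = 1 and Γ = κγ/8 give cos ϑ = −3/5 for every p.

These results are insensitive to the beam. Its radial size and shape enter Eq. (1) only through the amplitude f. The proofs use the pump only through I, so sufficiently small azimuthal imperfections are tolerated. One ring with large enough ε serves any finite set of charges.

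A narrow pump resonance is needed only to transfer the magnitude of ℓ. For arbitrary ε and Γ, define

$$\chi_q=\frac{i\kappa}{\Gamma-i\Delta_{-q}}-\frac{i\kappa}{\Gamma+i\Delta_q},\qquad \Delta_q=\beta\varepsilon(q^2+2\ell q),\qquad 
d_j=\Big|\mathrm{Im}\sqrt{(1+\zeta_*\chi_{2j})(1+\zeta_*\chi_{2j}^*)}\Big|. \tag{7}$$

**Theorem 4 (any linewidth).** *Fix ε and Γ, use a broadband pump, and replace V by σV. Suppose that $|V_{2j}|d_j$, j ≥ 1, has a unique positive maximum, at j = j₀. For sufficiently small σ > 0, the conclusions of Theorem 1 hold with winding number −j₀. If the $V_{2j}$ are independent circular Gaussian variables with variances $S_j>0$ and $\sum j^2S_j<\infty$, then*

$$\Pr(j_0\ne\ell)\le\sum_{j\ne\ell}\frac{S_jd_j^2}{S_jd_j^2+S_\ell d_\ell^2}, \tag{8}$$

*which is O(ε⁻²) in the resolved limit.*

Whichever mode wins, it circulates against the pump. One extra mirror in the pump path therefore makes the condensate follow the original beam. The sign also provides a test of the mechanism. Ref. [10] reports co-rotation in a planar sample, so we do not claim to explain that experiment.

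The results have limits. The model has one polarization and one radial mode, gives all angular modes the same bare gain and loss, and neglects the action of carriers on the pump resonance. For broadband light it assumes that the reservoir averages over intensity fluctuations. We give no numerical value for the required ε. For the mass quoted in Ref. [10], ε ≈ 0.5 meV at r = 1 μm, so Theorems 1–3 point to micron-sized rings with narrow resonances. Theorem 2 does not exclude states with several frequencies, and we have not proved that a power ramp connects the states of Theorems 1 and 3.

In conclusion, OAM transfer under non-resonant pumping does not require the pump phase to survive energy relaxation. Roughness converts that phase into a reservoir grating before absorption, and the same roughness converts the grating into a quantized current. In a resolved ring this works for every nonzero charge and leaves that charge as the only candidate for a stable stationary state.

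# Supplemental material

## S I. AVERAGING OVER THE FREE MOTION AROUND THE RING

We work in the Sobolev space H¹ of the circle. It is closed under products, and convergence in it is uniform. A nowhere vanishing function therefore keeps its winding number under small perturbations. The method below is standard resonant averaging (see, e.g., [17]), and we prove the form that we need.

Write Eq. (2) as $\dot Z=\varepsilon\mathcal AZ+F_\varepsilon(Z)$ with Z = (ψ, n). The operator $\mathcal A$ generates the 2π-periodic group of isometries $\mathcal U(\tau)Z=(e^{i\tau\partial_\varphi^2}\psi,n)$. The map $F_\varepsilon$ is polynomial and depends on ε only through I, which converges in H¹ (Sec. S II). Call its limit F, and let $\Phi_\varepsilon$ be the evolution over the time T = 2π/ε.

**Lemma.** *As ε → ∞, uniformly on bounded sets and together with its derivative in operator norm,*

$$\frac{\Phi_\varepsilon(Z)-Z}{T}\to\bar F(Z)=\frac1{2\pi}\int_0^{2\pi}\mathcal U(-\tau)F(\mathcal U(\tau)Z)\,d\tau .$$

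*Proof.* The variable $Y=\mathcal U(-\varepsilon t)Z(t)$ obeys $\dot Y=\mathcal U(-\varepsilon t)F_\varepsilon(\mathcal U(\varepsilon t)Y)$. On bounded sets, the right side and its first two derivatives in Y are bounded independently of ε. Thus Y(t) = Y(0) + O(T) for t ≤ T. Substituting this into the integral equation gives $Y(T)=Y(0)+T\bar F(Y(0))+o(T)$, and Y(T) = Z(T). The same argument applies to the variational equation. ∎

Let $\Pi_j$ project onto *doublet j*, the span of $e^{\pm ij\varphi}$. Doublet 0 has only one mode. Put N = ⟨|ψ|²⟩ and W = V + (α+i)Rn/2. The averaged equations are

$$i\dot\psi_m=\sum_{m'\in\{m,-m\}}W_{m-m'}\psi_{m'}+\Big[g(2N-|\psi_m|^2)-\frac{i\gamma}2\Big]\psi_m,\qquad 
\dot n=P_0I-\gamma_Rn-Rn\sum_{j\ge0}|\Pi_j\psi|^2. \tag{S1}$$

The cubic term has this form because $m_1+m_2=m_3+m$ and $m_1^2+m_2^2=m_3^2+m^2$ force $\{m_1,m_2\}=\{m_3,m\}$.

Consider a stationary state Z\* of (S1) lying in one doublet, and let L be its linearization in the co-rotating frame. The occupied doublet and the reservoir form one block of L. Each other doublet j ≥ 1 decouples and evolves with the Hamiltonian

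$$\text{real constant}+iD+\begin{pmatrix}0&W_{-2j}\\W_{2j}&0\end{pmatrix},\qquad D=\frac{R\langle n\rangle-\gamma}{2}. \tag{S2}$$

If the mode m = 0 is unoccupied, it grows at the rate D.

Small bounded perturbations keep a spectrum within a small neighborhood of itself, and preserve its isolated parts and their spectral projections [18]. With the Lemma, this has three consequences.

**(a) Linear problems.** The period map is $1+TL_\varepsilon$ with $L_\varepsilon\to L$, and $T^{-1}\ln|1+T\Omega|=\mathrm{Re}\,\Omega+O(T)$ for bounded Ω. A simple isolated eigenvalue of L thus gives an eigenmode of the full problem, whose shape and growth rate converge. The growth rate on the complementary subspace is at most its averaged value plus o(1).

**(b) Stable states persist.** Suppose that the phase eigenvalue 0 of L is algebraically simple and that the rest of the spectrum has negative real part. Apply the implicit function theorem to $T^{-1}[e^{i\mu T}\Phi_\varepsilon(Z)-Z]=0$, with the phase factor acting on ψ and with one phase condition. This gives a locally unique solution near Z\*.

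For 0 ≤ t ≤ T, the flow maps this solution to other solutions. These stay near the phase orbit of Z\*, because $\mathcal U$ acts on a doublet as a phase. By uniqueness the flow only rotates the phase, so the state is stationary. Modulo phase, the derivative of the period map has spectral radius below one, which gives exponential stability.

**(c) Instability persists.** Suppose that stationary states of Eq. (2) converge to Z\* and that L has spectrum with positive real part. That part of the spectrum is countable. Indeed, the occupied block is a finite-rank perturbation of multiplication by −(γ_R + R|ψ|²), and the blocks (S2) tend to a scalar as j → ∞. It therefore contains an isolated point, which persists. The states are linearly unstable for large ε.

## S II. GRATING WRITTEN BY THE PUMP

Let $e(t)=e^{-iH_pt}e^{i\ell\varphi}$. Solving Eq. (1) gives

$$I=\Gamma\int_0^\infty e^{-\Gamma t}|e(t)|^2dt\quad\text{(broadband)},\qquad 
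E\propto\int_0^\infty e^{[i(\beta\varepsilon\ell^2+\delta)-\Gamma/2]t}e(t)\,dt\quad\text{(monochromatic)}. \tag{S3}$$

Conservation of norm and energy bounds e(t) in H¹, uniformly in t and in large ε. The Lemma applies equally to $H_p$. Iterating the period map gives, uniformly on bounded time intervals,

$$e^{i\beta\varepsilon\ell^2t}e(t)\to\cos(\kappa vt)\,e^{i\ell\varphi}-i\sin(\kappa vt)\,e^{-i\ell\varphi}.$$

Dominated convergence now applies to (S3). For broadband light,

$$h=\Gamma\int_0^\infty e^{-\Gamma t}\,\frac i2\sin(2\kappa vt)\,dt.$$

For monochromatic light, $E\propto(\delta+i\Gamma/2)e^{i\ell\varphi}+\kappa v\,e^{-i\ell\varphi}$. These give Eq. (3), with convergence in H¹.

## S III. GENERATION OF THE VORTEX AT THRESHOLD

**Linear selection.** In the empty state, W = V + ζI. For j ≠ ℓ the matrix in (S2) is Hermitian, so those modes grow at the rate G − γ/2. In doublet ℓ, write $\psi=Ae^{-i\ell\varphi}+Be^{i\ell\varphi}$. The eigenvalue equations are ΛA = w₋B and ΛB = w₊A, with

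$$w_\pm=v\pm i\eta\zeta,\qquad \Lambda^2=v^2+\eta^2\zeta^2,\qquad \mathrm{Im}\,\Lambda^2=2\alpha\eta^2G^2>0. \tag{S4}$$

Choose the root $\Lambda=\Lambda_r+i\Lambda_i$ with $\Lambda_r,\Lambda_i>0$. Its mode grows at the rate $G-\gamma/2+\Lambda_i$, faster than all others. Also

$$G\,\frac{d\Lambda}{dG}=\frac{\eta^2\zeta^2}{\Lambda}=\Lambda-\frac{v^2}{\Lambda}$$

has positive imaginary part. The growth rate therefore crosses zero exactly once, with positive slope, at some G_c < γ/2.

The mode has |A|²/|B|² = |w₋/w₊|, which exceeds one by Eq. (4). It has no zeros and winds −ℓ times. By (a), these statements hold for large finite ε. The slope converges too, since the eigenvalue is analytic in G.

**Saturation.** We use the center manifold theorem [19]. Suppose that the nonlinearity is smooth and that the linear semigroup decays exponentially off a finite-dimensional neutral subspace. Then there is a local invariant manifold tangent to that subspace, and solutions that stay nearby approach solutions on it exponentially.

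Here the neutral subspace is spanned by the critical mode ψ, normalized by ⟨|ψ|²⟩ = 1, and we adjoin p as a parameter. At amplitude C, the reservoir is depleted by the relative amount R|Cψ|²/γ_R to leading order. The linear operator equals its transpose, so its left eigenvector is also ψ. Phase symmetry then gives the reduced equation

$$i\dot C=\mu(p)\,C+\Big[g\frac{\langle\psi^2|\psi|^2\rangle}{\langle\psi^2\rangle}-\frac{R}{\gamma_R}K\Big]|C|^2C+\dots,\qquad 
K=\zeta\,\frac{\langle I\psi^2|\psi|^2\rangle}{\langle\psi^2\rangle},$$

where μ(p) is the complex linear eigenvalue. We evaluate the coefficient in the limit ε → ∞. With s = |A|² − |B|² > 0,

$$\langle\psi^2\rangle=2AB,\qquad \langle\psi^2|\psi|^2\rangle=3AB,\qquad 
\langle I\psi^2|\psi|^2\rangle=3AB+hA^2(2-s)+h^*B^2(2+s).$$

The term in g is real. Using A/B = w₋/Λ and B/A = w₊/Λ, we obtain

$$K=\frac{3\zeta}2+\frac{2\eta^2\zeta^2}{\Lambda}-\frac{i\eta vs\,\zeta}{\Lambda},\qquad 
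\mathrm{Im}\,K=\frac{3G}2+\frac{2\Lambda_i(|\Lambda|^2+v^2)-\eta vs\,G(\alpha\Lambda_r+\Lambda_i)}{|\Lambda|^2}.$$

Since |w₊| + |w₋| ≥ 2v,

$$s=\frac{4v\eta G}{(|w_+|+|w_-|)^2}\le\frac{\eta G}{v}.$$

Equation (S4) gives $\alpha\eta^2G^2=\Lambda_r\Lambda_i$ and $\eta^2G^2\le|\Lambda|^2+v^2$. Therefore

$$\eta vs\,G(\alpha\Lambda_r+\Lambda_i)\le\Lambda_i(\Lambda_r^2+\eta^2G^2)\le\Lambda_i(2|\Lambda|^2+v^2),$$

and Im K > 3G/2. By continuity, the bifurcation is supercritical for large ε.

Just above p_c, every small nonzero solution of the reduced equation converges to one circle of stationary states. Their normalized profile is close to the critical mode, so it has the same winding. The only nearby solutions of Eq. (2) that miss this circle lie on the stable manifold of the empty state, which has real codimension two. This proves Theorem 1. ∎

## S IV. INSTABILITY OF ALL OTHER CHARGES

**Reduction to one doublet.** Take any sequence ε → ∞ of stationary states with μ ≤ εJ². They satisfy $n=P_0I/(\gamma_R+R|\psi|^2)$ and the particle balance ⟨(Rn−γ)|ψ|²⟩ = 0, so γN ≤ P₀. The real part of the stationary equation gives $\varepsilon\langle|\psi'|^2\rangle\le(\mu+\max|V|)N$. Hence ψ and n are bounded in H¹.

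It follows that $\|(-\varepsilon\partial_\varphi^2-\mu)\psi\|\le\text{const}\,\|\psi\|$ in H¹. Unless ψ = 0, the frequency μ lies within O(1) of some εj² with j ≤ J, and the components outside doublet j are O(1/ε). A subsequence thus converges to a stationary state of (S1) in one doublet.

By (c), it suffices to show that this limit is unstable unless it lies in doublet ℓ with |A| > |B|. The empty state is unstable by Sec. S III, so assume N > 0.

**Mean gain.** Put y = |ψ|² − N. The particle balance gives 2DN = −R⟨ny⟩. Inserting n yields the exact identity

$$2DN=\frac{RP_0}{\gamma_R+RN}\left[R\Big\langle\frac{Iy^2}{\gamma_R+R|\psi|^2}\Big\rangle-\langle Iy\rangle\right]. \tag{S5}$$

The first term expresses spatial hole burning [20]. It is strictly positive unless y ≡ 0.

**States with j ≠ ℓ.** Here ⟨Iy⟩ = 0, because y contains only the harmonics ±2j. If y ≢ 0, then j ≥ 1 and D > 0, so the mode m = 0 grows. If y ≡ 0, then D = 0 and n ∝ I. Doublet ℓ then grows at the rate $\Lambda_i>0$ given by (S4) with G = γ/2.

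**States with j = ℓ.** Put θ = 2ℓφ, $k=\tfrac R2\langle ne^{-i\theta}\rangle$ and $u=BA^*=u_r+iu_i$. With a real μ′, the stationary equations are

$$\mu'A=(iD+g|B|^2)A+[v+(\alpha+i)k^*]B,\qquad 
\mu'B=(iD+g|A|^2)B+[v+(\alpha+i)k]A. \tag{S6}$$

If B = 0, then |A| > |B| as required. If A = 0, then n ∝ I and the first equation requires w₋ = 0. This is impossible, since Re w₋ = v + ηG > 0.

Now let u ≠ 0. If D > 0, the mode m = 0 grows, so assume D ≤ 0. Since ⟨Iy⟩ = 2ηu_i, identity (S5) gives u_i > 0.

Write $k^*u=a+ib$ and s = (|A|² − |B|²)/N. Multiply the two equations (S6) by $A^*$ and $B^*$, respectively. The sums and differences of their imaginary and real parts give

$$DN=-2a,\qquad as=vu_i+\alpha b,\qquad b=-s\,(vu_r+\alpha a+g|u|^2). \tag{S7}$$

In particular, a ≥ 0.

We can also compute b from the reservoir. With θ′ = θ + arg u, we have $b=\tfrac R2|u|\langle n\sin\theta'\rangle$. The density |ψ|² is even in θ′, and the odd part of I is −2η(u_r/|u|) sin θ′. Hence

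$$b=-c\,u_r,\qquad c=RP_0\eta\Big\langle\frac{\sin^2\theta'}{\gamma_R+R|\psi|^2}\Big\rangle>0.$$

The last relation in (S7) becomes

$$(c-sv)\,u_r=s\,(\alpha a+g|u|^2).$$

Suppose that s ≤ 0. Then u_r ≤ 0, so b ≥ 0. The middle relation in (S7) now has a nonpositive left side and a positive right side, which is a contradiction. Thus |A| > |B|, and Theorem 2 follows. ∎

## S V. STABILITY AT HIGH PUMPING POWER

**The occupied block.** At v = 0, Eq. (S1) has the uniform current B = 0, n = γ/R, N = γ_R(p−1)/R. Perturbations of N and ⟨n⟩ have the characteristic polynomial Ω² + γ_R pΩ + γRN, so they decay. The phase gives a simple zero eigenvalue. Reservoir harmonics other than 0 and ±2ℓ decay at the rate γ_R p.

The remaining variables are z = B/A and $\nu=(R/\gamma)\langle ne^{-i\theta}\rangle$. To first order in z, ν and v,

$$i\dot z=\lambda xz+\zeta_*\nu+v,\qquad \dot\nu=\gamma_Rp\,(h-\nu-xz). \tag{S8}$$

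Their characteristic equation is

$$\Omega^2+(\gamma_Rp+i\lambda x)\,\Omega+i\gamma_Rp\,x(\lambda-\zeta_*)=0.$$

By the Hurwitz criterion, both roots of Ω² + (p₁+ip₂)Ω + q₁ + iq₂ have negative real part exactly when p₁ > 0 and p₁²q₁ + p₁p₂q₂ − q₂² > 0. Here this reduces to the second inequality in (5).

The implicit function theorem now continues the uniform current smoothly to small v. The occupied block stays stable, apart from its simple phase eigenvalue. Equation (3) gives h = −v/ξ + O(v³), so (S8) yields

$$z=\frac{v\,(\xi-\zeta_*)}{x\,\xi\,(\zeta_*-\lambda)}+O(v^2),\qquad 
\nu=-\frac{v\,(\xi-\lambda)}{\xi\,(\zeta_*-\lambda)}+O(v^2). \tag{S9}$$

The minority fraction |z|²/(1+|z|²) is the expression (6).

**The unoccupied modes.** The relation DN = −2a in (S7) holds for any h. With (S9) it gives

$$D=-\gamma\,\mathrm{Re}(\nu^*z)+O(v^3)=\gamma|\nu||z|\cos\vartheta+O(v^3).$$

The anti-Hermitian part of the matrix in (S2) has norm $R|n_{2j}|/2$, whatever the value of $V_{2j}$. Doublet j therefore grows no faster than $D+R|n_{2j}|/2$.

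The reservoir contains only harmonics that are multiples of 2ℓ. Its stationary equation gives $Rn_{4\ell}/\gamma=-xz\nu+O(v^3)$, and all higher harmonics are uniformly O(v³). Every unoccupied mode thus grows at a rate of at most

$$\gamma|\nu||z|\,(\cos\vartheta+x/2)+O(v^3).$$

The product |ν||z| is a positive multiple of v² to leading order. By the first inequality in (5), the bound is negative for small v. Statement (b) completes the proof of Theorem 3. ∎

## S VI. CHIRALITY AT ARBITRARY PUMP LINEWIDTH

For the potential σV, Duhamel's formula gives

$$e^{i\beta\varepsilon\ell^2t}e(t)=e^{i\ell\varphi}-i\kappa\sigma\sum_qV_qe^{i(\ell+q)\varphi}\int_0^te^{-i\Delta_qt'}dt'+O(\sigma^2t^2)$$

in H¹. Inserting this into (S3), we find

$$I=1+\sigma\sum_q\chi_qV_qe^{iq\varphi}+O(\sigma^2),$$

with $\chi_q$ as in Eq. (7) and $\chi_{-q}=\chi_q^*$. For q > 0 we have $|\Delta_q|>|\Delta_{-q}|$, and so

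$$\mathrm{Im}\,\chi_q=\kappa\Gamma\Big[\frac1{\Gamma^2+\Delta_{-q}^2}-\frac1{\Gamma^2+\Delta_q^2}\Big]>0.$$

Remove the constant ζ − iγ/2 from the linearized condensate equation and rescale time by σ. The Lemma then applies with the large parameter ε/σ. To leading order, the couplings in doublet j are $\sigma V_{\pm2j}(1+\zeta\chi_{\pm2j})$.

All modes decay unless G ≥ γ/2 − O(σ). For G = γ/2 + O(σ), statement (a) shows that the leading mode is simple and lies asymptotically in doublet j₀. It grows at the rate

$$G-\gamma/2+\sigma|V_{2j_0}|d_{j_0}+o(\sigma),$$

whose slope in G tends to one. Its component −j₀ dominates, because

$$|1+\zeta\chi_{2j}^*|^2-|1+\zeta\chi_{2j}|^2=4G\,\mathrm{Im}\,\chi_{2j}>0.$$

Since $d_{j_0}>0$, both components are nonzero. As σ → 0 we have I → 1, so K → 3ζ\*/2 and the term in g tends to the real value 3g/2. The bifurcation argument of Sec. S III therefore applies.

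For Gaussian roughness, the $|V_{2j}|^2$ are independent exponential variables. The probability that $|V_{2j}|d_j$ exceeds $|V_{2\ell}|d_\ell$ is then the j-th term of Eq. (8), and a union bound gives that inequality.

Finally, $|\Delta_{\pm2j}|\ge4\beta\varepsilon$ for j ≠ ℓ, so $d_j=O(1/\varepsilon)$ uniformly in j. In contrast, $d_\ell\to|\mathrm{Im}\sqrt{1+\kappa^2\zeta_*^2/\Gamma^2}|>0$. The bound (8) is therefore O(ε⁻²), which proves Theorem 4. ∎
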